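# Far-field expansions to all orders for atomistic cracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a straight crack in a Bravais lattice, with scalar or vector displacements, finite-range many-body interactions and stable, possibly relaxed, faces. Every equilibrium whose strain decays at some algebraic rate has a far-field expansion in half-integer powers, logarithms and surface layers, to every order that the smoothness of the potential allows. If the cracked reference state is stable, we also prove a Green's function bound at the continuum rate and give a well-posed variational formulation. For the anti-plane model of Buze, Hudson and Ortner we find the exact size of the remainder at every order. This settles a question of Braun and Buze.

## 1. Previous results and what is new

Write $z=x_1+ix_2=re^{i\theta}$ with $|\theta|\le\pi$. Throughout, $\delta>0$ is arbitrary.

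Buze, Hudson and Ortner [1] studied an anti-plane crack in the square lattice, with an even nearest-neighbour pair potential $\phi\in C^5$ and $\phi''(0)=1$. They proved that the energy is well defined about $W_0=K\operatorname{Im}\sqrt z$, that stable equilibria exist for small $K$, and that equilibria satisfy $|D(u-W_0)|\lesssim r^{-3/2+\delta}$. Their main tool is the Green's function bound
$$|D_lD_sG(l,s)|\lesssim\bigl(1+|l|^{1/2}|s|^{1/2}|\sqrt l-\sqrt s|^{2-\delta}\bigr)^{-1}.\tag{1.1}$$

The best expansion known to me is due to Braun and Buze [2]. For the same model, with $\phi\in C^6$ and $\gamma=\phi^{(4)}(0)$, they found the next term
$$W_1=r^{-1/2}\Bigl[c_1\sin\tfrac\theta2-\tfrac{\gamma K^3}{64}\bigl(\log r\,\sin\tfrac\theta2+\tfrac16\sin\tfrac{5\theta}2\bigr)\Bigr]\tag{1.2}$$
and proved $|D(u-W_0-W_1)|\lesssim r^{-2+\delta}$. They observed the rate $r^{-5/2}$ numerically and asked whether it is real. Their analysis also removes the $\delta$ in (1.1) for $|l|\le|s|/16$.

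Solution branches for this scalar model are studied in [3, 4]. Expansions of arbitrary order are known for point defects and screw dislocations [5]. For cracks, Section 3 of [1] lists as open the cases of general lattices, many-body potentials, potentials without mirror symmetry, and vectorial models with surface effects.

This paper proves the following.

* **Theorem 1** gives the expansion to all orders, in a setting that includes all these cases.
* **Theorem 2** gives (1.1) with $\delta=0$ in that setting. Here the generality is what is new.
* **Theorem 3** extends the well-posedness, existence and decay theorems of [1] to that setting.
* **Theorem 4** gives exact remainders in the model of [1]. For odd equilibria with $\gamma K\ne0$, the remainder of [2] has exact order $r^{-5/2}\log^2r$. Without oddness it can have order $r^{-2}$.

The expansion is proved by a compactness argument in the spirit of Avellaneda and Lin [8] (see [9] for corners). It does not use a Green's function.

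## 2. Setting and results

Let $\Lambda=(\mathbb Z+\frac12)^2$, $\Gamma=(-\infty,0]\times\{0\}$ and $o=(\frac12,\frac12)$. A pair $(m,i)\in\Lambda\times\{1,2\}$ is an *edge* if the segment $[m,m+e_i]$ misses $\Gamma$. Let $d$ be the graph distance and $B(l,R)$ its balls.

For $u:\Lambda\to\mathbb R^N$, put $D_iu(m)=u(m+e_i)-u(m)$ on edges. All edge functions $g=(g_1,g_2)$ are set to zero on the missing edges. The adjoint of $D$ is
$$D^*g(m)=\sum_i\bigl(g_i(m-e_i)-g_i(m)\bigr).$$
Unmarked norms are $\ell^2$ norms. Let $\dot H^1=\{v:Dv\in\ell^2\}$, modulo constants. Finitely supported functions are dense in $\dot H^1$: truncate the values, then multiply by a logarithmic cut-off.

A lattice function is *negligible* if it is $O(r^{-M})$ for every $M$, where $r=|m|$. Let $\mathcal C$ be the class of functions
$$a(m)=a^\infty+b(m_2)\mathbf 1_{m_1<0}+\text{negligible},$$
where $a^\infty$ is constant and $b$ decreases faster than any power. This class is invariant under shifts.

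The site energy $V_m(p)$ is a $C^k$ function, $k\ge4$, of the array $(p_i(m+\rho))_{i,\,|\rho|\le r_0}$. It depends only on those entries that belong to edges and satisfy $d(m,m+\rho)\le r_0$. With $p=Du$, this is a general finite-range energy without interaction across the crack. Define
$$\sigma(p)=\nabla_p\sum_mV_m(p),\qquad F(u)=D^*\sigma(Du),\qquad \mathsf A=\sigma'(0),\qquad H=D^*\mathsf AD.$$
Each component of $\sigma$ is a finite sum. Equilibria solve $F(u)=0$. We assume:

* **(H1)** The derivatives of $V_m$ of orders $1,\dots,k$ are bounded on bounded sets, uniformly in $m$. The functions $m\mapsto\nabla^jV_m(0)$ lie in $\mathcal C$ for $2\le j\le k-1$.
* **(H2)** $F(0)$ is negligible.
* **(H3)** There is $c>0$ such that $\langle Hv,v\rangle\ge c\|Dv\|^2$ whenever $v$ is supported in a ball $B(l,|l|/2)$ with $|l|$ sufficiently large.

We write **(H3⁺)** if the inequality holds for all finitely supported $v$.

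**Scope.** A linear change of coordinates brings any planar Bravais lattice, cracked along a lattice direction, to this form. If the flat faces relax by a rapidly decreasing displacement $b(m_2)$, we measure displacements from $b(m_2)\mathbf 1_{m_1<0}$. This gives (H1) and (H2), and surface stress is allowed. Condition (H3) expresses stability of the two flat half-crystals. Multilattices and infinite-range interactions are not treated.

The model of [1] satisfies (H3⁺). So does the in-plane triangular lattice with nearest-neighbour energy $\psi(\text{length}^2)$, where $\psi'(1)=0<\psi''(1)$. Indeed, its Hessian controls the symmetric gradient on each intact triangle. Korn's inequality on the two half-planes then controls the edges inside each half-crystal. Each remaining edge lies in an intact triangle with a horizontal side, and is controlled by that side and the symmetric gradient.

**The continuum problem.** We have $(\mathsf Ap)_i(m)=\sum_{j,\rho}a_{ij}(m,\rho)p_j(m+\rho)$ with $a_{ij}(\cdot,\rho)\in\mathcal C$. Put
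$$\mathsf C_{ij}=\sum_\rho a^\infty_{ij}(\rho),\qquad \tau_i(U)=\sum_j\mathsf C_{ij}\partial_jU,\qquad \mathcal LU=-\sum_i\partial_i\tau_i(U).$$
Symmetry of $\mathsf A$ gives $\mathsf C_{ij}^T=\mathsf C_{ji}$.

Let $\Omega=\{r>0,\ |\theta|\le\pi\}$, with the two faces $\theta=\pm\pi$ distinguished. A *free solution* satisfies $\mathcal LU=0$ in $\Omega$ and $\tau_2(U)=0$ on both faces. For $\lambda\in\frac12\mathbb Z\setminus\{0\}$, let $\mathcal K_\lambda$ be the space of free solutions homogeneous of degree $\lambda$. Let $\mathcal K_0$ consist of those of the form $a\log r+b(\theta)$ with $b(0)=0$. Each $\mathcal K_\lambda$ has dimension $N$ (Lemma 5).

**Terms.** Let $\lambda\in\frac12\mathbb Z$. A *bulk term* and a *layer term* of degree $\lambda$ are, respectively, finite sums
$$r^\lambda\sum_ja_j(\theta)\log^jr\qquad\text{and}\qquad \mathbf 1_{m_1<0}\,|m_1|^\lambda\sum_jb_j(m_2)\log^j|m_1|,$$
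with $a_j\in C^\infty[-\pi,\pi]$ and $b_j$ rapidly decreasing. A *term of degree $\lambda$* is a bulk term of degree $\lambda$ plus a layer term of degree $\lambda-1$. Lemma 7 attaches to each $h\in\mathcal K_\lambda$ a term $h^\sharp$ with bulk part $h$.

**Theorem 1.** *Assume (H1)–(H3). Suppose $F(u)$ is negligible and $|Du|\lesssim r^{-\eta}$ for some $\eta>0$. Then there are terms $u_\lambda$ of degree $\lambda\in\frac12\mathbb Z$ such that*
$$\Bigl|D\Bigl(u-\sum_{(3-k)/2<\lambda\le1/2}u_\lambda\Bigr)\Bigr|\le C_\delta\,r^{-(k-1)/2+\delta}.$$
*Here $u_\lambda=u_\lambda'+h_\lambda^\sharp$, where $h_\lambda\in\mathcal K_\lambda$, $u'_{1/2}=0$, and $u'_\lambda$ depends only on the model and the preceding terms. If (H1) holds for every $k$, one sequence of terms works for every $k$.*

No smallness or stability of $u$ is assumed.

**Theorem 2.** *Assume (H1) and (H3⁺). There is a matrix-valued $G$ with $HG(\cdot,s)=\mathbf 1_sI$ and $G(l,s)=G(s,l)^T$ that satisfies (1.1) with $\delta=0$.*

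**Theorem 3.** *Assume (H1), (H2) and (H3⁺). There is a polynomial map $h\mapsto\hat u_h=h^\sharp+(\text{a term of degree }0)$ on $\mathcal K_{1/2}$, at most quadratic in $h$, with the following properties.*

*(a) The energy $\mathcal E_h(v)=\sum_m[V_m(D\hat u_h+Dv)-V_m(D\hat u_h)]$ extends from finitely supported $v$ to a $C^2$ functional on $\dot H^1$.*

*(b) The functions $\hat u_h+v$, with $h\in\mathcal K_{1/2}$ and $v$ critical for $\mathcal E_h$, are exactly the equilibria with $|Du|\lesssim r^{-\eta}$ for some $\eta>0$. Each such $v$ satisfies $|Dv|\lesssim r^{-3/2+\delta}$.*

*(c) If $F(0)=0$, then for small $h$ there is a locally unique critical point near $0$. It depends continuously on $h$, and its Hessian is coercive on $\dot H^1$.*

The model of [1] is, up to a factor $2$ in the energy, the case $N=1$ and $\sigma(p)=\phi'(p)$ edge by edge. Call $u$ *odd* if $u(m_1,m_2)+u(m_1,-m_2)$ is constant.

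**Theorem 4.** *Let $\phi\in C^k$ be even, with $k\ge5$ and $\phi''(0)=1$. Let $u\in W_0+\dot H^1$ with $F(u)$ negligible. Then Theorem 1 applies, and no layer terms occur.*

*(a) Within the range of that theorem, $u_{1/2}=W_0$, $u_0=0$, $u_{-1/2}=W_1$ and $u_{-1}=c_2r^{-1}\cos\theta$. For integers $n\ge1$,*
$$W_n:=u_{1/2-n}=K\binom{1/2}{n}\Bigl(\frac{\gamma K^2}{32}\log r\Bigr)^n\operatorname{Im}z^{1/2-n}+\text{lower powers of }\log r.$$

*(b) If $u$ is odd, all terms of integer degree vanish. For $n\ge1$, $k\ge2n+3$ and large $r$,*
$$|D(u-W_0-\dots-W_{n-1})|\lesssim r^{-1/2-n}\log^nr.$$
*If $\gamma K\ne0$, the reverse inequality holds as well.*

*(c) There are a smooth even $\phi$ and an equilibrium with $K\neq0$ and $c_2\ne0$.*

The small-load solutions of [1] are odd by local uniqueness. Part (b) also covers the odd branch constructed in [4], where the bonds across the crack exert exponentially small forces.

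## 3. The continuum problem

Let $\varphi$ be smooth and compactly supported in the closed upper or lower half-plane. Test (H3) with $\varphi((m+n^2e_1)/n)$ on the corresponding side of the crack, and let $n\to\infty$. This gives
$$\int\sum_i\tau_i(\varphi)\cdot\partial_i\varphi\ge c\int|\nabla\varphi|^2.\tag{3.1}$$
In particular, $\sum\mathsf C_{ij}\xi_i\xi_j$ is positive definite for real $\xi\ne0$. By the standard difference-quotient argument, weak free solutions are smooth up to the faces, with the usual scale-invariant derivative estimates.

The next lemma is essentially classical [10, 11, 12]. We include a proof.

**Lemma 5.** *(a) Each $\mathcal K_\lambda$ has dimension $N$. Let $\beta\le\alpha$, and let $v$ be a free solution with $\|\nabla v\|_{L^2(R<r<4R)}\lesssim\max(R^\alpha,R^\beta)$ for all $R>0$. Then $v\in\mathbb R^N+\sum_{\beta\le\lambda\le\alpha}\mathcal K_\lambda$.*

*(b) Let $f$ be a bulk term of degree $\lambda-2$, and let $t_\pm$ be $r^{\lambda-1}$ times polynomials in $\log r$. Then there is a bulk term $U$ of degree $\lambda$ with $\mathcal LU=f$ and $\tau_2(U)=t_\pm$ on $\theta=\pm\pi$.*

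*Proof.* (a) Since $\mathsf C_{22}$ is invertible, $Z=(\partial_1v,\tau_2)$ is an invertible linear function of $\nabla v$. Define Stroh's real matrix $\mathbf M$ by $\mathbf MZ=(\partial_2v,-\tau_1)$. The compatibility and equilibrium equations together read $\partial_2Z=\mathbf M\partial_1Z$.

A real eigenvalue $\mu$ of $\mathbf M$ would make $\sum\mathsf C_{ij}\xi_i\xi_j$ singular at $\xi=(1,\mu)$. So the generalised eigenspaces $E_\mu$ with $\operatorname{Im}\mu>0$ span a space $E_+$ of complex dimension $N$.

The projection $\pi_2$ onto the last $N$ coordinates is injective on $E_+$. To see this, let $Z_0\in E_+$ with $\pi_2Z_0=0$. Then $e^{ix_1}e^{i\mathbf Mx_2}Z_0$ comes from a traction-free solution on $x_2>0$ that is periodic in $x_1$ and decays exponentially in $x_2$. By (3.1) and Caccioppoli's inequality, its Dirichlet integral on the half-disc of radius $R$ is $O(1/R)$. Hence $Z_0=0$.

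Write $Z=2\operatorname{Re}\sum_{\operatorname{Im}\mu>0}Z_\mu$ with $Z_\mu\in E_\mu$. The system is equivalent to
$$\exp\bigl(-x_2(\mathbf M-\mu)\partial_1\bigr)Z_\mu=f_\mu(x_1+\mu x_2),$$
with $f_\mu$ holomorphic on $\mathbb C\setminus(-\infty,0]$. The exponential is a finite sum, because $\mathbf M-\mu$ is nilpotent on $E_\mu$. Thus $\nabla v$ corresponds bijectively to the holomorphic function $\Phi=\pi_2\sum f_\mu$, and this correspondence preserves homogeneity.

The boundary condition says that $\operatorname{Re}\Phi=0$ on both sides of the cut. By Schwarz reflection, $\Phi(\zeta^2)$ extends to $\mathbb C\setminus\{0\}$. Therefore
$$\Phi=\sum_{j\in\mathbb Z}b_jz^{j/2},\qquad \bar b_j=(-1)^{j+1}b_j.$$
The index $j=2\lambda-2$ gives $\mathcal K_\lambda$, which thus has real dimension $N$. The growth hypothesis and the derivative estimates give $|\Phi|\lesssim r^{-1}\max(r^\alpha,r^\beta)$. Cauchy's estimates then leave only $\beta\le\lambda\le\alpha$.

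(b) For $\zeta\in\mathbb C$ and $a=a(\theta)$, set
$$\mathcal P(\zeta)a=\bigl(r^{2-\zeta}\mathcal L(r^\zeta a),\ r^{1-\zeta}\tau_2(r^\zeta a)|_{\theta=\pm\pi}\bigr).$$
This is a second-order ODE system with invertible leading coefficient and $2N$ boundary conditions. It is Fredholm of index zero and polynomial in $\zeta$. By (a) it is injective at $\zeta=\frac14$, so $\mathcal P^{-1}$ is meromorphic.

By linearity it suffices to treat the data $f=r^{\lambda-2}f^0(\theta)\log^jr$ and $t_\pm=r^{\lambda-1}t^0_\pm\log^jr$. For these, take the real part of
$$\operatorname{Res}_{\zeta=\lambda}\ j!\,(\zeta-\lambda)^{-j-1}\,r^\zeta\,\mathcal P(\zeta)^{-1}(f^0,t^0_\pm).\qquad\square$$

## 4. Formal solutions

Surface layers are governed by the column operators
$$(Aq)(j)=\sum_\rho\Bigl(\lim_{m_1}a_{22}((m_1,j),\rho)\Bigr)q(j+\rho_2).$$
The limit $m_1\to+\infty$ defines $A^{\rm b}$ on $\ell^2(\mathbb Z+\frac12)$. The limit $m_1\to-\infty$ defines $A^{\rm f}$ on $\ell^2((\mathbb Z+\frac12)\setminus\{-\frac12\})$. The operator $A^{\rm f}$ does not couple the two half-columns.

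**Lemma 6.** *Both operators are invertible, and $|A^{-1}(j,j')|\lesssim e^{-c'|j-j'|}$ for some $c'>0$.*

*Proof.* Test (H3) with $\chi((m_1\mp n^2)/n)\,b(m_2)$. Here $\chi\in C_c^\infty(\mathbb R)$ and $b$ is finitely supported, on one half-column in the case of $A^{\rm f}$. Dividing by $n$ and letting $n\to\infty$ gives $\langle Aq,q\rangle\ge c\|q\|^2$ for $q=D_2b$. By density, $A\ge c$.

Since $A$ is bounded and symmetric, $A^{-1}=t\sum_{n\ge0}(I-tA)^n$ converges geometrically for small $t>0$. The $n$th summand has bandwidth $O(n)$, which gives the decay (cf. [14]). $\square$

Let $\mathcal S^{\mu,\nu}$ be the class of lattice functions that, for every $M$, equal $O(r^{-M})$ plus a finite sum of bulk terms of degree $\le\mu$ and layer terms of degree $\le\nu$. The value $\mu=-\infty$ means that there are no bulk terms. Taylor's formula gives three rules. In each, the degrees in the resulting series drop in integer steps.

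1. Products of bulk terms are bulk terms, and products of layer terms are layer terms. A bulk term of degree $\mu$ times a layer term of degree $\nu$ lies in $\mathcal S^{-\infty,\mu+\nu}$. To see this, expand the bulk factor in $m_2$ about $(m_1,\pm0)$. The rapidly decreasing factor absorbs the powers of $m_2$, and the region $|m_2|>|m_1|$ contributes a negligible error.
2. A vertical shift of a layer term of degree $\nu$ is again such a term. A horizontal shift changes it by an element of $\mathcal S^{-\infty,\nu-1}$.
3. For a bulk term $U$ of degree $\mu$,
$$U(\cdot+\rho)-U-\rho\cdot\nabla U\in\mathcal S^{\mu-2,\mu},\qquad D_iU-\partial_iU\in\mathcal S^{\mu-2,\mu-1}.$$
The layer terms come only from the finitely many half-rows on which the relevant segment meets $\Gamma$.

Hence $\mathcal S^{\mu,\mu}$ is invariant under shifts and under multiplication by $\mathcal C$. Degrees add under products, and
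$$\mathcal S^{\lambda,\lambda-1}\xrightarrow{\ D\ }\mathcal S^{\lambda-1,\lambda-1}\xrightarrow{\ D^*\ }\mathcal F^\lambda:=\mathcal S^{\lambda-2,\lambda-1}.$$

Let $F_k$ be $F$ with $\sigma$ replaced by its Taylor polynomial of degree $k-2$ at $0$. Let $U$ be a finite sum of terms of degree $\le\frac12$, and let $v$ be a term of degree $\lambda\le\frac12$. Then
$$F_k(U+v)-F_k(U)-Hv\in\mathcal F^{\lambda-1/2}.\tag{4.1}$$
Indeed, each remaining stress monomial contains a factor $Dv$ and at least one more factor of degree $\le-\frac12$.

**Lemma 7.** *(a) For each $f\in\mathcal F^\lambda$ there is a term $v$ of degree $\lambda$ with $Hv-f\in\mathcal F^{\lambda-1/2}$.*

*(b) There is a linear map $h\mapsto h^\sharp$ on $\mathcal K_\lambda$ such that $h^\sharp-h$ is a layer term of degree $\lambda-1$ and $Hh^\sharp\in\mathcal F^{\lambda-1}$.*

*Proof.* Write $\equiv$ for equality modulo $\mathcal F^{\lambda-1}$. For a layer term $T$, put $T^\pm(m_1)=\sum_{\pm m_2>0}T(m)$.

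*Bulk terms.* Let $U$ be a bulk term of degree $\lambda$. On edges, $\mathsf ADU=\tau(U)+\Sigma$ modulo $\mathcal S^{\lambda-2,\lambda-2}$, where $\Sigma$ is a layer term of degree $\lambda-1$. Both $\tau(U)$ and $\Sigma$ are set to zero on the missing edges.

Applying $D^*$ to $\tau(U)$ gives $\mathcal LU$, plus $\mp\tau_2(U)(m_1,\pm0)$ on the half-rows $m_2=\pm\frac12$, $m_1<0$. Also $D^*\Sigma\equiv\Sigma_2(\cdot-e_2)-\Sigma_2$, which telescopes to zero on each half-column. Thus
$$HU\equiv\mathcal LU+T_U,\qquad T_U^\pm=\mp\tau_2(U)|_{\theta=\pm\pi},\tag{4.2}$$
with $T_U$ a layer term of degree $\lambda-1$.

*Layer terms.* Let $T$ be a layer term of degree $\lambda-1$ with $T^\pm=0$. In each column solve, in turn,
$$s(j-1)-s(j)=T(m_1,j),\quad s(-\tfrac12)=0;\qquad A^{\rm f}q=s;\qquad D_2Y=q,\quad Y(m_1,\pm\infty)=0.$$
The sequence $s$ decreases rapidly because $T^\pm=0$. So do $q$ and $Y$, by Lemma 6. Hence $Y$ is a layer term of degree $\lambda-1$, and rule 2 gives $HY\equiv T$.

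*Conclusion.* For (a), write $f=f_0+T$ modulo $\mathcal F^{\lambda-1/2}$, with $f_0$ a bulk term of degree $\lambda-2$ and $T$ a layer term of degree $\lambda-1$. Lemma 5(b) gives $U$ with $\mathcal LU=f_0$ and $T_U^\pm=T^\pm$. Choose $Y$ with $HY\equiv T-T_U$, and put $v=U+Y$. For (b), apply the same construction with $U=h$, $f_0=0$ and $T=0$. $\square$

The next lemma converts forces to stresses. See [6] for the uncracked lattice.

**Lemma 8.** *Let $f\in\mathcal F^\lambda$, $\alpha>\lambda$ and $\alpha\ne0$. Then $f=D^*g+b\mathbf 1_o$, with $b\in\mathbb R^N$ and $|g|\lesssim r^{\alpha-1}$. If $\alpha<0$, one can take $b=\sum f$.*

*Proof.* Each contour $P_n=\{|m|_\infty=n+\frac12\}$ is a path in the graph, and $\|f\|_{\ell^1(P_n)}\lesssim(n+1)^{\alpha-1}$. Let $s_n=\sum_{P_n}f$. Put $t_n=\sum_{j>n}s_j$ if $\alpha<0$, and $t_n=-\sum_{j\le n}s_j$ if $\alpha>0$. In both cases $|t_n|\lesssim(n+1)^\alpha$.

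Let $g'$ equal $t_n/(2n+2)$ on the $2n+2$ horizontal edges from the right side of $P_n$ to $P_{n+1}$, and zero elsewhere. Then $|g'|\lesssim r^{\alpha-1}$. For $n\ge1$, the function $D^*g'$ has sum $t_{n-1}-t_n=s_n$ on $P_n$. Its $\ell^1$ norm there is $\lesssim|s_n|+|t_n|/n\lesssim n^{\alpha-1}$.

With $b=s_0+t_0$, the function $f-D^*g'-b\mathbf 1_o$ has zero sum on every $P_n$. Its partial sums along these paths write it as $D^*g''$ with $|g''|\lesssim r^{\alpha-1}$. $\square$

## 5. Linear estimates

**Lemma 9 (Caccioppoli inequality).** *Let $0\le\chi\le1$ and $|D\chi|\lesssim1/R$, and suppose $Hw=D^*g$ on $\operatorname{supp}\chi$. Assume one of the following:*

* *$\chi$ is finitely supported, and the inequality in (H3) holds for functions supported in $\operatorname{supp}\chi$;*
* *(H3⁺) holds, $1-\chi$ is finitely supported, and $Dw,g\in\ell^2$.*

*Then*
$$\|D(\chi w)\|\lesssim R^{-1}\|w\|_{\ell^2(N_\chi)}+\|g\|_{\ell^2(S_\chi)}.$$
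*Here $N_\chi$ is a fixed-width graph neighbourhood of $\operatorname{supp}D\chi$, and $S_\chi$ is the set of edges meeting $\operatorname{supp}\chi$.*

*Proof.* Symmetry of $H$ gives
$$\langle\mathsf AD(\chi w),D(\chi w)\rangle-\langle\mathsf ADw,D(\chi^2w)\rangle=-\tfrac12\sum_{m,m'}(\chi(m)-\chi(m'))^2\,w(m)\cdot H(m,m')w(m').$$
The right side is $O(R^{-2}\|w\|^2_{\ell^2(N_\chi)})$. The second pairing on the left equals $\langle g,D(\chi^2w)\rangle$. Moreover
$$\|D(\chi^2w)\|\le\|D(\chi w)\|+CR^{-1}\|w\|_{\ell^2(N_\chi)}.$$
Stability and Young's inequality give the claim.

In the second case, both sides of the identity involve only finitely many values of $w$, so it remains valid. Stability and the weak equation extend by the density argument of Section 2, which does not enlarge supports. $\square$

**Lemma 10.** *If $2\le R\le|l|/2$ and $Hw=D^*g$ on $B=B(l,R)$, then*
$$|Dw(l)|\lesssim R^{-1}\|Dw\|_{\ell^2(B)}+(\log R)\sup|g|,$$
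*where the supremum is over edges meeting $B$.*

*Proof.* We adapt the argument for laminates in [13]. The claim is trivial for bounded $R$, so let $R$, and hence $|l|$, be large.

First let $g=0$ and $\|Dw\|_{\ell^2(B)}=1$. For $t\le R/3$, let $Q_t$ be the graph component of $\{|m-l|_\infty\le t\}$ containing $l$. The square misses the tip, so $Q_t$ is a rectangle with sides comparable to $t$.

On these rectangles $D_1$ commutes with $D$ and $D^*$. It commutes with $\mathsf A$ up to $O(R^{-2})$, because $D_1a$ is negligible for $a\in\mathcal C$. Put $s=\mathsf ADw$. Applying Lemma 9 to $D_1w$ and then to $D_1^2w$ gives
$$\|D_1^jDw\|_{\ell^2(Q_{R/8})}+\|D_1^js\|_{\ell^2(Q_{R/8})}\lesssim R^{-j},\qquad j=0,1,2.\tag{5.1}$$

The equation $D^*s=0$ expresses vertical differences of $s_2$ through horizontal differences of $s_1$. So both $f=D_1w$ and $f=s_2$ satisfy
$$\|D_1^iD_2^jf\|_{\ell^2(Q_{R/9})}\lesssim R^{-i-j},\qquad i,j\in\{0,1\}.$$
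Apply the one-dimensional inequality $\max|f|\lesssim R^{-1/2}\|f\|+R^{1/2}\|Df\|$ in each variable. This gives $|D_1w|+|s_2|\lesssim1/R$ on $Q_{R/10}$. By (5.1), also $|D_1D_2w|\lesssim1/R$ there.

Let $q(j)=D_2w(l_1,j)$ for $(l_1,j)\in Q_{R/10}$, and $q(j)=0$ otherwise. Take $A=A^{\rm f}$ if $l_1<0$, and $A=A^{\rm b}$ if $l_1>0$. The preceding bounds give
$$(Aq)(j)=s_2(l_1,j)+O(1/R)=O(1/R)\qquad\text{for }(l_1,j)\in Q_{R/20}.$$
Moreover $Aq=O(1)$ everywhere, and if $l_1<0$ then $Aq=0$ on the opposite half-column. Lemma 6 yields $|q(l_2)|\lesssim1/R$. This proves the case $g=0$.

In general, split $g$ into $O(\log R)$ pieces $g^j$, supported at distance comparable to $2^j$ from $l$, with $g^0$ at bounded distance. By (H3) there is $v^j$ supported in $B$ with $Hv^j=D^*g^j$ on $B$ and $\|Dv^j\|\lesssim2^j\sup|g|$. The first case gives $|Dv^j(l)|\lesssim\sup|g|$. Applying it also to $w-\sum v^j$ completes the proof. $\square$

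Let $\mathcal A_n=\{2^n\le r<2^{n+2}\}$ and $\|\cdot\|_n=\|\cdot\|_{\ell^2(\mathcal A_n)}$. Covering $\mathcal A_n$ by boundedly many balls in Lemma 9 gives, for large $n$,
$$\|Dw\|_n\lesssim\sum_{|j|\le1}\bigl(2^{-n}\|w\|_{n+j}+\|g\|_{n+j}\bigr)\tag{5.2}$$
whenever $Hw=D^*g$ on these three annuli. For $h\in\mathcal K_\lambda$ and large $n$, Riemann sums give
$$\|Dh^\sharp\|_n\asymp\|Dh^\sharp\|_{\ell^2(\mathcal A_n\cap\mathcal A_{n+1})}\asymp2^{n\lambda}|h|.\tag{5.3}$$
The layer part contributes only $O(2^{n(\lambda-1/2+\delta)}|h|)$.

The following proposition is the main step. It says that only the spaces $\mathcal K_\lambda$ obstruct an improvement of decay.

**Proposition 11.** *Let $\alpha,\beta\notin\frac12\mathbb Z$ with $0<\alpha-\beta\le\frac12$. Put $\mathcal K=\mathcal K_\lambda$ if $(\beta,\alpha)$ contains some $\lambda\in\frac12\mathbb Z$, and $\mathcal K=\{0\}$ otherwise. There are $n_*$ and $C$ with the following property. Suppose $n_0\ge n_*$, $Hw=D^*g$ for $r\ge2^{n_0}$, and*
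$$\|Dw\|_n\le S\,2^{(n-n_0)\alpha},\qquad\|g\|_n\le S\,2^{(n-n_0)\beta}\qquad(n\ge n_0).$$
*Then some $h\in\mathcal K$ satisfies $2^{n_0\lambda}|h|\le CS$ and*
$$\|D(w-h^\sharp)\|_n\le CS\,2^{(n-n_0)\beta}\qquad(n\ge n_0).$$

When $\mathcal K=\{0\}$, the assertions involving $\lambda$ are void, here and in the proof.

*Proof.* Let $X_n=\min_{h\in\mathcal K}\|D(w-h^\sharp)\|_n$, attained at $h_n$. By (5.3),
$$2^{n\lambda}|h_n|\lesssim\|Dw\|_n,\qquad 2^{n\lambda}|h_{n+1}-h_n|\lesssim X_n+X_{n+1}.\tag{5.4}$$
Put $\kappa_j=\max(2^{j\alpha},2^{j\beta})$.

*Step 1: a local inequality.* We claim that there is $J$, independent of $w$ and $g$, such that
$$X_n\le\frac12\max_{|j|\le J}\frac{X_{n+j}}{\kappa_j}+J\max_{|j|\le J}\|g\|_{n+j}+2^{-n/2}\|Dw\|_n\tag{5.5}$$
whenever $n\ge2J$ and $Hw=D^*g$ on $\bigcup_{|j|\le J}\mathcal A_{n+j}$.

Suppose not. For each $J$ take a counterexample with $n=n_J\ge 2J$, normalised by $X_n=1$. Then for $|j|\le J$,
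$$X_{n+j}\le2\kappa_j,\qquad\|g\|_{n+j}\le1/J,\qquad 2^{n\lambda}|h_n|\lesssim2^{n/2}.$$
Let $v=w-h_n^\sharp$. Summing (5.4) and using $\beta<\lambda<\alpha$ gives $\|Dv\|_{n+j}\le C\kappa_j$, with $C$ independent of $j$ and $J$.

By Lemmas 7(b) and 8, $Hh^\sharp$ is $D^*$ of a field of size $O(|h|r^{\lambda-7/4})$ away from $o$. Hence $Hv=D^*\tilde g$ on these annuli, where $\|\tilde g\|_{n+j}\to0$ as $J\to\infty$ for each fixed $j$.

Interpolate $v$ bilinearly on the lattice squares that miss $\Gamma$. Extend it constantly in $x_2$ from the rows $m_2=\pm\frac12$ to the adjacent faces. After subtracting constants and passing to a subsequence, the functions $v(2^n\,\cdot)$ converge to some $v_\infty$, weakly in $H^1_{\rm loc}(\Omega)$ and strongly in $L^2_{\rm loc}(\Omega)$. The limit satisfies the growth bound of Lemma 5(a).

Let $\varphi\in C_c^\infty(\Omega)$, which need not vanish on the faces, and put $\varphi_n(m)=\varphi(2^{-n}m)$. Since the coefficients of $\mathsf A$ lie in $\mathcal C$,
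$$\|\mathsf AD\varphi_n-2^{-n}\tau(\varphi)(2^{-n}\,\cdot)\|=O(2^{-n/2}).$$
Passing to the limit in $\langle Dv,\mathsf AD\varphi_n\rangle=\langle\tilde g,D\varphi_n\rangle$ shows that $v_\infty$ is a weak free solution. By Lemma 5(a), $v_\infty=h+\text{const}$ with $h\in\mathcal K$.

Strong convergence now gives constants $b_J$ such that $y=v-2^{-n\lambda}h^\sharp-b_J$ satisfies $2^{-n}\|y\|_{n+j}\to0$ for $|j|\le1$. Also, $Hy$ is $D^*$ of a field that tends to zero in $\ell^2$ on these annuli. By (5.2), $\|Dy\|_n\to0$. This contradicts $\|Dy\|_n\ge X_n=1$ and proves (5.5).

*Step 2: iteration.* Take $n_*\ge J$ large and $S=1$. For $\varepsilon>0$ let
$$p_n=2^{(n-n_0)\beta}+\varepsilon2^{(n-n_0)\alpha}.$$
Then $p_{n+j}\le\kappa_jp_n$, and $M=\sup_{n\ge n_0}X_n/p_n$ is finite.

For $n<n_0+J$ we have $X_n\le Cp_n$. For larger $n$, inequality (5.5) and $\alpha-\frac12\le\beta$ give $X_n\le(\frac12M+C)p_n$. Hence $M\le2C$, independently of $\varepsilon$. Letting $\varepsilon\to0$ gives $X_n\lesssim2^{(n-n_0)\beta}$.

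By (5.4) and $\beta<\lambda$, the $h_n$ converge to some $h$, with $2^{n\lambda}|h-h_n|\lesssim2^{(n-n_0)\beta}$. Both conclusions now follow from (5.3) and (5.4). $\square$

## 6. Proof of Theorem 1

We may assume $\eta<\frac12$. Put $\lambda_*=(3-k)/2$. For $\alpha\in(\lambda_*,1)\setminus\frac12\mathbb Z$, let $\lambda(\alpha)$ be the largest element of $\frac12\mathbb Z$ below $\alpha$. Consider the statement:

> **I($\alpha$).** There is a sum $U$ of terms with degrees in $(\alpha,\frac12]$ such that $\|D(u-U)\|_n\lesssim2^{n\alpha}$ and $F_k(U)\in\mathcal F^{\lambda(\alpha)}$.

By the decay hypothesis and (H2), I($1-\eta$) holds with $U=0$.

Assume I($\alpha$), and let $\beta\notin\frac12\mathbb Z$ satisfy $\max(\lambda_*,\alpha-\eta)<\beta<\alpha$. Write $\lambda=\lambda(\alpha)$.

* If $\lambda<\beta$, put $U'=U$.
* If $\lambda>\beta$, Lemma 7(a) gives a term $u'_\lambda$ with $Hu'_\lambda+F_k(U)\in\mathcal F^{\lambda-1/2}$. Put $U'=U+u'_\lambda$. Any such term will do, and we take $u'_{1/2}=0$.

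In both cases $F_k(U')\in\mathcal F^{\lambda(\beta)}$, by (4.1). The function $w=u-U'$ still satisfies $\|Dw\|_n\lesssim2^{n\alpha}$, and
$$Hw=F(u)-F(U')-D^*\bigl[\sigma(Du)-\sigma(DU')-\mathsf ADw\bigr].$$
The Taylor remainder of $\sigma(DU')$ is $O(r^{\lambda_*-1+\delta})$. Apply Lemma 8 to $F(u)-F_k(U')$, and use $|Du|+|DU'|\lesssim r^{-\eta}$ in the bracket. Away from $o$ we obtain
$$Hw=D^*g,\qquad|g(m)|\lesssim|m|^{\beta-1}+|m|^{-\eta}\max_{B(m,2r_0)}|Dw|.\tag{6.1}$$

Thus $\|g\|_n\lesssim2^{n\beta}$. Proposition 11 gives $h$ with $\|D(w-h^\sharp)\|_n\lesssim2^{n\beta}$, where $h=0$ if $\lambda<\beta$. By (4.1) and Lemma 7(b), $F_k(U'+h^\sharp)\in\mathcal F^{\lambda(\beta)}$. This proves I($\beta$). The only new term, if there is one, is $u_\lambda=u'_\lambda+h^\sharp$.

After finitely many steps $\alpha<\lambda_*+\frac12$, and further steps do not change $U$. So $w=u-U$ satisfies both $\|Dw\|_n\lesssim2^{n\beta}$ and (6.1), for $\beta>\lambda_*$ arbitrarily close to $\lambda_*$.

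Suppose $|Dw|\lesssim r^{-t}$. Then Lemma 10 with $R=|l|/2$ gives, for large $r$,
$$|Dw|\lesssim(r^{\beta-1}+r^{-t-\eta})\log r.$$
Starting from $t=0$, finitely many iterations give $|Dw|\lesssim r^{\beta-1}\log r$. This is the claimed bound.

Finally, raising $k$ changes $F_k(U)$ by an element of $\mathcal F^{\lambda_*}$. The induction can therefore be continued with the same earlier terms. $\square$

## 7. Proofs of Theorems 2 and 3

Assume (H3⁺) throughout this section. Then $H:\dot H^1\to(\dot H^1)^*$ is an isomorphism.

**Lemma 12.** *If $h\in\mathcal K_0$ and $Hh^\sharp=D^*g$ on $\Lambda$ with $g\in\ell^2$, then $h=0$. The map $h\mapsto\sum_mHh^\sharp(m)$ is a bijection from $\mathcal K_0$ to $\mathbb R^N$.*

*Proof.* Take $\chi=1$ for $r\le2\cdot2^n$ and $\chi=0$ for $r\ge3\cdot2^n$. Apply Lemma 9 to $h^\sharp$ minus its mean on $\mathcal A_n$. Poincaré's inequality on the slit annulus and (5.3) give
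$$\|Dh^\sharp\|_{\ell^2(r<2^n)}\lesssim\|Dh^\sharp\|_n+\|g\|\lesssim|h|+\|g\|.$$
So $Dh^\sharp\in\ell^2$, and (5.3) forces $h=0$.

Since $Hh^\sharp\in\mathcal F^{-1}$, Lemma 8 now shows that the stated map is injective. It is bijective because $\dim\mathcal K_0=N$. $\square$

**Lemma 13.** *Suppose $D\hat u\to0$ at infinity and $v\in\dot H^1$. Suppose also that $F(\hat u+v)-F(\hat u)=D^*g_0$ outside a finite set, with $|g_0|\lesssim r^{-5/4}$. Then $|Dv|\lesssim r^{-\eta}$ for some $\eta>0$.*

*Proof.* We use Widman's hole filling [15]. Outside a finite set, $Hv=D^*g$ with
$$|g(m)|\le C|m|^{-5/4}+o(1)\max_{B(m,2r_0)}|Dv|.$$
Let $t(R)=\|Dv\|^2_{\ell^2(r\ge R)}$. Take $\chi=0$ for $r\le2R$ and $\chi=1$ for $r\ge3R$. Apply Lemma 9 to $v$ minus its mean on $\{R\le r<4R\}$. With Poincaré's inequality this gives, for large $R$,
$$t(4R)\le C\bigl(t(R)-t(4R)\bigr)+\tfrac12t(R)+CR^{-1/2}.$$
Hence $t(4R)\le\vartheta\,t(R)+R^{-1/2}$ with $\vartheta<1$. It follows that $t(R)\lesssim R^{-2\eta}$ for some $\eta>0$. Finally, $|Dv(m)|^2\le t(|m|)$. $\square$

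### Proof of Theorem 2

*Construction.* Let $G^0(\cdot,s)$ be the finite-energy solution of $HG^0=(\mathbf 1_s-\mathbf 1_o)I$ that vanishes at $o$. Symmetry of $H$ gives $G^0(l,s)=G^0(s,l)^T$.

By Lemmas 8 and 12, for each $b\in\mathbb R^N$ some $h\in\mathcal K_0$ satisfies $Hh^\sharp=b\mathbf 1_o+D^*g$ with $g\in\ell^2$. Subtracting $H^{-1}D^*g$, we obtain a matrix function $G^1$ with $HG^1=\mathbf 1_oI$. Put
$$G(l,s)=G^0(l,s)+G^1(l)+G^1(s)^T.$$
Its mixed difference is the kernel of the bounded symmetric operator $\Pi=DH^{-1}D^*$.

*A tail estimate.* By symmetry we may assume $|l|\le|s|$. Fix an edge $e=(l,i)$ and a unit vector $\xi$, and let $w=H^{-1}D^*(\xi\mathbf 1_e)$. We must bound $|Dw(s)|$. We have $\|Dw\|\lesssim1$, and $Hw=0$ away from the endpoints of $e$.

Let $2\le R\le|l|/2$, and let $g\in\ell^2$ vanish on the edges meeting $B(l,R)$. Lemma 10 gives $|\langle Dw,g\rangle|=|\xi\cdot\Pi g(e)|\lesssim\|g\|/R$. By duality,
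$$\|Dw\|_{\ell^2(\Lambda\setminus B(l,R+1))}\lesssim1/R.\tag{7.1}$$

Let $n_*$ be large enough for Proposition 11 with both $(\alpha,\beta)=(\frac14,-\frac14)$ and $(\alpha,\beta)=(-\frac14,-\frac34)$. Let $n_0\ge n_*$ be minimal with $2^{n_0}\ge4|l|$, so that $2^{n_0}\asymp|l|$. Then $\|Dw\|_n\lesssim1/|l|$ for $n\ge n_0$. This follows from (7.1), and is trivial for bounded $|l|$.

*Distant points.* Apply Proposition 11 with the first pair. The resulting $h\in\mathcal K_0$ vanishes, because $Dw\in\ell^2$. Applying it with the second pair, and using (5.3), gives
$$\|Dw\|_n\lesssim|l|^{-1}2^{-(n-n_0)/2}.$$
If $|s|\ge2^{n_0+1}$, Lemma 10 on $B(s,|s|/2)$ yields $|Dw(s)|\lesssim|l|^{-1/2}|s|^{-3/2}$. This implies the required bound.

*Comparable points.* If $|s|<2^{n_0+1}$, then $|s|\asymp|l|$. Put $R=\frac14\min(d(l,s),|l|)$. By (7.1) and Lemma 10 on $B(s,R)$, we have $|Dw(s)|\lesssim(1+R)^{-2}$; the case $R<2$ is trivial.

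It remains to check that $|l|\,|\sqrt l-\sqrt s|^2\lesssim R^2$. If $d(l,s)\le|l|/2$, integrate the derivative of $\sqrt z$ along a shortest path. Otherwise $R\asymp|l|$ and the bound is immediate. $\square$

### Proof of Theorem 3

The predictor combines a quadratic correction, as suggested in [1, §3], with a logarithmic term that cancels the net force. The latter has an analogue for dislocations in [7].

Let $\mathsf Q$ be the quadratic part of $\sigma$. For $h\in\mathcal K_{1/2}$, the force $D^*\mathsf Q(Dh^\sharp)$ lies in $\mathcal F^0$ and is quadratic in $h$. Apply Lemma 7(a) to its coefficients. This gives a term $y_h$ of degree $0$, quadratic in $h$, such that
$$f_h=F(0)+H(h^\sharp+y_h)+D^*\mathsf Q(Dh^\sharp)\in\mathcal F^{-1/2}.$$
By Lemma 12 we can add to $y_h$ an element of $\mathcal K_0^\sharp$, at most quadratic in $h$, so that $\sum f_h=0$. Put $\hat u_h=h^\sharp+y_h$. Then
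$$F(\hat u_h)=f_h+D^*\bigl[\sigma(D\hat u_h)-\sigma(0)-\mathsf AD\hat u_h-\mathsf Q(Dh^\sharp)\bigr].$$
The bracket is $O(r^{-3/2+\delta})$, locally uniformly in $h$. Applying Lemma 8 to the coefficients of $f_h$ gives
$$F(\hat u_h)=D^*g_h,\qquad|g_h|\lesssim r^{-5/4}.\tag{7.2}$$
By dominated convergence, $h\mapsto g_h$ is continuous into $\ell^2$.

(a) For finitely supported $v$,
$$\mathcal E_h(v)=\langle g_h,Dv\rangle+\sum_m\bigl[V_m(D\hat u_h+Dv)-V_m(D\hat u_h)-\nabla V_m(D\hat u_h)\cdot Dv\bigr].$$
By (H1), Taylor's formula and $\ell^2\subset\ell^\infty$, the right side is $C^2$ on $\dot H^1$. Its first two derivatives are jointly continuous in $(h,v)$.

(b) A critical point gives an equilibrium, and its strain decays algebraically by (7.2) and Lemma 13.

Conversely, let $u$ be an equilibrium with algebraic strain decay. Run the proof of Theorem 1 with $k=4$. If $u_{1/2}=h^\sharp$, we may choose $u_0'=y_h$. Thus
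$$u=\hat u_h+h_0^\sharp+v,\qquad h_0\in\mathcal K_0,\qquad|Dv|\lesssim r^{-3/2+\delta}.$$
Linearise $F(u)=0$ about $\hat u_h$. The nonlinear stress error is $O(r^{-3/2+\delta})$, so (7.2) gives $Hh_0^\sharp\in D^*\ell^2$. By Lemma 12, $h_0=0$. By density, $v$ is critical for $\mathcal E_h$.

By (5.3), $\hat u_h-\hat u_{h'}\in\dot H^1$ only if $h=h'$. The decomposition is therefore unique, and the decay bound holds for every critical point.

(c) If $F(0)=0$, then $\hat u_0=0$, and $v=0$ is critical for $\mathcal E_0$ with Hessian $H$. The implicit function theorem and continuity of the Hessian give the claim. $\square$

## 8. Proof of Theorem 4

Here $H=D^*D$ and $\mathcal L=-\Delta$. Put $L=\log r$ and $\psi_j(\theta)=\cos(j(\theta-\pi)/2)$ for $j\ge0$. Then $\mathcal K_0=\mathbb RL$, and $\mathcal K_\lambda=\mathbb Rr^\lambda\psi_{|2\lambda|}$ for $\lambda\ne0$.

**Absence of layers.** Call a bulk term *reflecting* if its angular coefficients are finite combinations of the $\psi_j$. Equivalently, they are trigonometric polynomials in $\theta/2$ that are even about $\theta=\pm\pi$.

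Let $U$ be a sum of reflecting terms, continued across the faces by the same formula. Its difference across a missing edge is then zero. As in the reflection argument of [1], the missing edges can be reinstated without changing the force. Expanding the central differences gives
$$-F_k(U)\sim\Delta U+\mathcal N(U)+\cdots,\qquad\mathcal N(U)=\frac\gamma6\sum_i\partial_i\bigl((\partial_iU)^3\bigr).\tag{8.1}$$

The general member of this series is $(2q+1)$-linear in $U$ and contains $2q+2+2p$ derivatives, for integers $p,q\ge0$. Each member commutes with reflection, so it produces reflecting terms. Moreover, for a polynomial $P$,
$$\Delta\bigl(r^\lambda P(L)\psi_j\bigr)=r^{\lambda-2}\bigl(P''+2\lambda P'+(\lambda^2-j^2/4)P\bigr)(L)\,\psi_j.\tag{8.2}$$
The operator acting on $P$ is surjective on polynomials. For $\lambda\ne0$, it lowers the degree of a nonconstant polynomial by at most one.

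We may therefore take $h^\sharp=h$ and choose every $u'_\lambda$ reflecting, with $u'_\lambda=0$ whenever its source vanishes.

Since $HW_0\in\mathcal F^{-1/2}$ and $\phi'(t)-t=O(t^3)$, Lemmas 8 and 13 show that $Du$ decays algebraically. So Theorem 1 applies. Because $u-W_0\in\dot H^1$, we get $u_{1/2}=W_0$, and then the term $u_0\in\mathbb RL$ must vanish.

**Part (a).** Write $W_\nu=u_{1/2-\nu}$ for all $\nu\in\frac12\mathbb N_0$. The $(p,q)$ member of (8.1), evaluated on $W_{\nu_1},\dots,W_{\nu_{2q+1}}$, contributes to the equation for $W_\nu$ with
$$\nu=q+2p+\sum_i\nu_i.$$
Two facts follow. First, by (8.2) and induction, $W_\nu$ has degree at most $\nu$ in $L$. Second, the first nonzero term $u_\lambda$ of integer degree has no source, so it lies in $\mathcal K_\lambda$. In particular, $u_{-1}=c_2r^{-1}\cos\theta$.

A direct computation gives
$$\mathcal N(W_0)=-\frac{\gamma K^3}{64}r^{-5/2}\bigl(\sin\tfrac\theta2+\sin\tfrac{5\theta}2\bigr).$$
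Solving $\Delta W_1=-\mathcal N(W_0)$ by (8.2) recovers (1.2). Its logarithmic part is $aL\,\partial_1W_0$, where $a=\gamma K^2/32$.

We show by induction that the coefficient of $L^n$ in $W_n$ is $a^n\partial_1^nW_0/n!$, which is the stated formula. Let $n\ge2$. The power $L^{n-1}$ in the source for $W_n$ arises only when $(p,q)=(0,1)$, all $\nu_i$ are integers, and no derivative falls on $L$. By the induction hypothesis, its coefficient equals that of $t^{n-1}$ in $-\mathcal N(W_0(\cdot+ate_1))$. This coefficient is
$$-\frac{a^{n-1}}{(n-1)!}\,\partial_1^{n-1}\mathcal N(W_0)=\frac{a^{n-1}}{(n-1)!}\,\Delta\partial_1^{n-1}W_1.$$

Write $\partial_1^{n-1}W_1=aLh+Y$, where $h=\partial_1^nW_0$ is harmonic and $Y$ is reflecting and free of logarithms. Then
$$\Delta\Bigl(\frac anL^nh+L^{n-1}Y\Bigr)=L^{n-1}\Delta(aLh+Y)+\text{lower powers of }L.$$
Hence the Laplacian of
$$W_n-\frac{a^{n-1}}{(n-1)!}\Bigl(\frac anL^nh+L^{n-1}Y\Bigr)$$
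has degree at most $n-2$ in $L$. By (8.2), this function itself has degree at most $n-1$ in $L$. This completes the induction.

**Part (b).** A first nonzero term of integer degree would lie in $\mathcal K_\lambda$, so it would be even and nonconstant. Terms of different degrees cannot cancel, so this contradicts oddness.

If $k\ge2n+3$, Theorem 1 now gives
$$D(u-W_0-\dots-W_{n-1})=DW_n+O(r^{-1-n+\delta}).$$
Both bounds follow from (a) and the identity $|\nabla\operatorname{Im}z^{1/2-n}|=(n-\frac12)r^{-1/2-n}$. On the faces this gradient is horizontal, so the missing edges do not affect the lower bound.

**Part (c).** The force $H\operatorname{Im}\sqrt z\in\mathcal F^{-1/2}$ is odd, so it has zero sum. By Lemma 8 there is $u^1\in\operatorname{Im}\sqrt z+\dot H^1$ with $Hu^1=0$.

Let $e$ be a horizontal edge far ahead of the tip. Let $w\in\dot H^1$ minimise $\frac12\|Dw\|^2-Dw(e)$, so that $Hw=D^*\mathbf 1_e$. By truncation and the strong maximum principle, $w$ attains its extreme values exactly at the endpoints of $e$. Since $Dw\in\ell^2$,
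$$\sup_{e'\ne e}|Dw(e')|<Dw(e).$$
The same inequality holds for $u=Ku^1+w$ when $K\ne0$ is small.

Choose a smooth even $\phi$ with $\phi'(t)=t$ for $|t|\le\sup_{e'\ne e}|Du(e')|$ and $\phi'(Du(e))=Du(e)-1$. Then $F(u)=Hu-D^*\mathbf 1_e=0$.

Let $\zeta_R=m_1\chi(r/R)$, where $\chi$ is a smooth cut-off equal to $1$ near $0$. For large $R$,
$$1=\langle Hu,\zeta_R\rangle=\langle u,H\zeta_R\rangle.$$
The function $H\zeta_R$ is even, has zero sum, is $O(1/R)$, and is supported where $r\asymp R$. If $c_2=0$, then by (a) the even part of $u$ oscillates by $O(R^{-3/2+\delta})$ on that annulus. The last pairing would then be $O(R^{-1/2+\delta})$, a contradiction. Hence $c_2\neq0$. $\square$

## References

1. M. Buze, T. Hudson, C. Ortner, *Analysis of an atomistic model for anti-plane fracture*, Math. Models Methods Appl. Sci. 29 (2019); arXiv:1810.05501.
2. J. Braun, M. Buze, *Incompleteness of Sinclair-type continuum flexible boundary conditions for atomistic fracture simulations*, Multiscale Model. Simul. (2025); arXiv:2403.05462.
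3. M. Buze, T. Hudson, C. Ortner, *Analysis of cell size effects in atomistic crack propagation*, ESAIM Math. Model. Numer. Anal. 54 (2020); arXiv:1905.13328.
4. J. Qian, *A computer-assisted proof of one-cell snaking and lattice trapping for a nonlinear square lattice*, arXiv:2611.33208.
5. J. Braun, T. Hudson, C. Ortner, *Asymptotic expansion of the elastic far-field of a crystalline defect*, Arch. Ration. Mech. Anal. 245 (2022).
6. V. Ehrlacher, C. Ortner, A. V. Shapeev, *Analysis of boundary conditions for crystal defect atomistic simulations*, Arch. Ration. Mech. Anal. 222 (2016).
7. J. Braun, T. Hudson, *On the linearised force balance condition in the analysis of atomistic dislocation models*, arXiv:2609.39642.
8. M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).
9. M. Josien, C. Raithel, M. Schäffner, *Stochastic homogenization and geometric singularities: a study on corners*, arXiv:2201.09938.
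10. M. Costabel, M. Dauge, *Crack singularities for general elliptic systems*, Math. Nachr. 235 (2002).
11. V. A. Kondrat'ev, *Boundary value problems for elliptic equations in domains with conical or angular points*, Trudy Moskov. Mat. Obshch. 16 (1967).
12. A. N. Stroh, *Dislocations and cracks in anisotropic elasticity*, Philos. Mag. 3 (1958).
13. M. Chipot, D. Kinderlehrer, G. Vergara-Caffarelli, *Smoothness of linear laminates*, Arch. Ration. Mech. Anal. 96 (1986).
14. S. Demko, W. F. Moss, P. W. Smith, *Decay rates for inverses of band matrices*, Math. Comp. 43 (1984).
15. K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971).
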